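\documentclass[a4paper,12pt]{amsart}
\usepackage[a4paper,scale={0.74,0.76}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\vol}{vol}

\title[First passage of cooperative fields]{First passage of cooperative fields: application to the law of the total population beyond the skip free case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Multitype branching process, total population, ballot theorem, stationary field, additive L\'evy field.}
\subjclass[2020]{60J80, 60C05, 60G10, 60G51}

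\begin{document}

\begin{abstract}
We interpret the determinant in the multitype Otter--Dwass formula of Chaumont and Liu as a volume. This leads to a ballot theorem for every lattice field with stationary integrable increments whose $j$-th coordinate is nondecreasing in all time variables except the $j$-th. The field may be real valued and non additive, and its negative jumps are arbitrary. We obtain the law of the total population of multitype branching processes in which individuals reproduce in groups, Kemperman's identity for additive L\'evy fields with jumps of both signs, and a multivariate version of the ballot theorem of Tak\'acs and Kallenberg.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X_n)_{n\ge0}$ be an integer valued random walk started at $0$, and set $T_r=\min\{n:X_n\le-r\}$ for $r\ge1$. Suppose that the walk is skip free, that is, its steps are at least $-1$. Then $T_r$ is distributed as the total population of a branching process with $r$ ancestors, and the Ballot Theorem
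\[\p(T_r=n)=\frac rn\,\p(X_n=-r)\]
becomes the formula of Otter \cite{ot} and Dwass \cite{dw} for this population. The restriction on the steps is not essential. Every integer valued walk satisfies
\begin{equation}\label{onetype}
\sum_{r\ge1}\p(T_r=n,\,X_n=-a)=\frac an\,\p(X_n=-a),\qquad a\ge1,
\end{equation}
and the right hand sides determine the law of $T_r$ through Spitzer's identity \cite{sp}. Nor is independence essential. Tak\'acs \cite{ta} proved the Ballot Theorem for cyclically exchangeable increments, in discrete and continuous time, and Kallenberg \cite{ka} proved it for stationary increments.

We need some notation to recall what is known for $d\ge1$ types. We write $[d]=\{1,\dots,d\}$, $\Z_+=\{0,1,\dots\}$ and $\N=\{1,2,\dots\}$. Vectors are rows, $(e_i)$ is the canonical basis, $\one=(1,\dots,1)$ and $|t|=\sum_i|t_i|$. The order is coordinatewise: $s<t$ means $s\le t$ and $s\ne t$, while $s\ll t$ means $s_i<t_i$ for all $i$. A $d\times d$ matrix $k$ is a \emph{Metzler matrix} if $k_{ij}\ge0$ for $i\ne j$. Its $i$-th row is denoted by $k_i$.

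For $a\in\Z_+^d$, let $\mathcal A_a$ be the set of pairs $(n,k)$, where $n\in\Z_+^d$ and $k$ is an integer Metzler matrix with $k_1+\dots+k_d=-a$. To such a pair we attach
\[I=\{i:n_i\ge1\}\qquad\text{and}\qquad K=(-k_{ij})_{i,j\in I},\]
with $\det K=1$ if $I$ is empty. Let $\nu_1,\dots,\nu_d$ be probability laws on $\Z_+^d$, with $\nu_i^{*0}=\delta_0$.

\begin{thm}[Chaumont and Liu \cite{cl}]\label{CL}
Consider an irreducible, non degenerate, critical or subcritical branching process started from $r\in\Z_+^d\setminus\{0\}$, in which the progeny of an individual of type $i$ has law $\nu_i$. Let $O_i$ count the individuals of type $i$, and let $A_{ij}$ count those of type $j$ with a parent of type $i$. Write $A=k$ when $A_{ij}=k_{ij}$ for all $i\ne j$. Then for $(n,k)\in\mathcal A_r$,
\[\p_r(O=n,\,A=k)=\frac{\det K}{\prod_{i\in I}n_i}\prod_{i=1}^d\nu_i^{*n_i}(k_i+n_ie_i).\]
\end{thm}

\noindent This theorem rests on a multivariate Ballot Theorem for a field $X(t)=\sum_iX^{(i)}(t_i)$, $t\in\Z_+^d$. The field is additive, it is integer valued and skip free, and its increments are cyclically exchangeable. Our aim is to remove these three assumptions.

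As pointed out in \cite{cl}, irreducibility and criticality play no real role in Theorem \ref{CL}; see also \cite{ch}. The formula is closely related to Lagrange--Good inversion \cite{go,bs,bm}. Angtuncio Hern\'andez \cite{an} summed it over $k$ for several classes of progeny laws and used it for simulation. Chaumont and Marolleau \cite{cm} obtained its analogue for spectrally positive additive L\'evy fields. All these works exclude negative jumps beyond the skip free ones, and we know of no multitype form of \eqref{onetype}, of Spitzer's identity or of Kallenberg's theorem.

In a population, larger negative jumps occur when individuals reproduce in groups. Fix $\ell\in\N^d$ and start with $r_i$ individuals of type $i$, where $r\in\Z_+^d$. At each generation, the individuals of type $i$ form as many groups of size $\ell_i$ as possible. Each of these groups is replaced by an independent progeny with law $\nu_i$, and the individuals left over wait for the next generation. The case $\ell=\one$ is the usual branching process. Other examples are networks of queues with batch service and the stochastic sandpile of Manna \cite{ma}.

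Let $O_i$ be the total number of groups of type $i$, and let $A_{ij}$ be the total number of their children of type $j$. If $O$ is finite, the process stops with a residual population $R$ in the box
\[B=\{u\in\Z_+^d:u\ll\ell\},\]
and the total population of type $i$ is $\ell_iO_i+R_i$. For $(n,k)\in\mathcal A_a$, set
\[b_a(n,k)=\Big(\prod_{i\notin I}\ell_i\Big)\frac{\det K}{\prod_{i\in I}n_i}\prod_{i=1}^d\nu_i^{*n_i}(k_i+\ell_in_ie_i).\]
With the notation $z^nw^k=\prod_iz_i^{n_i}\prod_{i\ne j}w_{ij}^{k_{ij}}$, define the formal power series
\[\beta_a=\sum_{(n,k)\in\mathcal A_a}b_a(n,k)z^nw^k,\qquad g_r(u)=\e_r\big[z^Ow^A;\ O\in\Z_+^d,\ R=u\big].\]
Theorem \ref{CL} extends as follows.

\begin{thm}\label{main}
Let $\ell\in\N^d$ and let $\nu_1,\dots,\nu_d$ be any probability laws on $\Z_+^d$.
\begin{itemize}
\item[$1.$] For all $a\in\Z_+^d$ and $(n,k)\in\mathcal A_a$,
\[\sum_{u\in B}\p_{a+u}(O=n,\,A=k,\,R=u)=b_a(n,k).\]
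\item[$2.$] Suppose that $\nu_i(0)>0$ whenever $\ell_i\ge2$. Then the matrix $H=(\beta_{u+u'})_{u,u'\in B}$ has a nonzero determinant, and for all $r\in\Z_+^d$ and $u\in B$,
\[g_r(u)=\frac{\det H_{r,u}}{\det H},\]
where $H_{r,u}$ is the matrix $H$ with its row $u$ replaced by $(\beta_{r+u'})_{u'\in B}$.
\end{itemize}
\end{thm}

\noindent When $\ell=\one$, we have $B=\{0\}$ and $H=(1)$, and each part reduces to Theorem \ref{CL}. In general, part 1 is the multitype form of \eqref{onetype}, and part 2 plays the role of Spitzer's identity. The laws excluded from part 2 are treated in Remark \ref{degenerate}.

Our second theorem is the general form of the underlying Ballot Theorem. A \emph{field} is a map $x:\Z^d\to\R^d$ with $x(0)=0$. It is \emph{cooperative} if
\begin{equation}\label{coop}
x_j(s)\le x_j(t)\quad\text{whenever $s\le t$ and $s_j=t_j$.}
\end{equation}
Its shifts are the fields $\theta_qx=x(q+\cdot)-x(q)$, $q\in\Z^d$. We set
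\[S(x)=\{u\in\R_+^d:\ u+x(t)\text{ has a negative coordinate for every }t>0\}.\]
For a Metzler matrix $M$, let $\Delta(M)=\det(-M)$ if all eigenvalues of $M$ have negative real part, and $\Delta(M)=0$ otherwise.

\begin{thm}[Stationary Multivariate Ballot Theorem]\label{ballot}
Let $X$ be a random cooperative field such that $\theta_qX$ has the law of $X$ for all $q\in\Z^d$, and $\e|X(e_i)|<\infty$ for all $i$. Let $\mathcal I$ be the $\sigma$-field of shift invariant events of $X$, and let $M$ be the matrix with rows $M_i=\e[X(e_i)\,|\,\mathcal I]$. Then $M_i=\lim_NX(Ne_i)/N$ and
\[\e\big[\vol S(X)\,|\,\mathcal I\big]=\Delta(M)\qquad\text{a.s.}\]
In particular, if $X$ is integer valued and $X_j(e_j)\ge-1$ for all $j$, then
\[\p\big(X(t)\text{ has a negative coordinate for every }t>0\,\big|\,\mathcal I\big)=\Delta(M)\qquad\text{a.s.}\]
\end{thm}

\noindent The first moment is only what is needed to define $M$. Remark \ref{sharp} shows that \eqref{coop} cannot be dropped, and that stationarity along the diagonal would not suffice. Since sampling a process on a grid destroys the skip free property, this generality also gives direct access to continuous time. Theorem \ref{levy} extends the formula of \cite{cm} to L\'evy fields with jumps of both signs. Theorem \ref{takacs} is the multivariate form of the theorem of Tak\'acs and Kallenberg for random measures.

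The idea of our proofs is to let the level vary over $\R^d$ and to sort the levels by their first passage time. For periodic fields this produces a fundamental domain of a lattice. That argument comes from the work of Dhar \cite{dh} and Gabrielov \cite{ga} on sandpiles. For a deterministic linear field, Theorem \ref{ballot} is their count of recurrent configurations, in the dual form given in \cite{gk}. For integer valued periodic fields, part $(i)$ of Lemma \ref{cyclic} is essentially the count of recurrent states of an abelian network by Bond and Levine \cite{bl}. What is new here is the random stationary case, and the resulting laws in discrete and continuous time. We do not obtain a closed formula at a \emph{fixed} level for unbounded negative jumps, for non lattice steps or for L\'evy fields with negative jumps. In these cases our identities are integrated over the level.

Section \ref{det} deals with deterministic fields and contains the cyclic lemma. In Section \ref{random} we pass to random fields and prove Theorem \ref{main}. Section \ref{cont} contains the results in continuous time. The proof of Theorem \ref{ballot}, which uses only Section \ref{det}, is postponed to Section \ref{proof}.

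\section{Cooperative fields}\label{det}

\subsection{The smallest solution and its cell}
Let $E$ be $\Z^d$ or $\Z_+^d$, and let $x:E\to\R^d$ satisfy $x(0)=0$ and \eqref{coop}. For $r\in\R^d$, a \emph{solution} of the system $(r,x)$ is a point $t\in E$ such that
\[r+x(t)\le0.\]
If there is a smallest solution, we denote it by $T_r$. The \emph{cell} of $t$ is the set $C(t,x)=\{r\in\R^d:T_r=t\}$. Distinct points have disjoint cells. We write $[s,t]$ for the set of lattice points between $s$ and $t$.

\begin{lemma}\label{basic}
\begin{itemize}
\item[$(i)$] If $s$ and $t$ are solutions, then so is $s\wedge t$. Hence $T_r$ exists as soon as the set of solutions is nonempty and bounded below. Moreover, $T_r=t$ if and only if $t$ is a solution and no $s<t$ is a solution.
\item[$(ii)$] If $T_r=t$, and if $s<t$ is a point of $E$ that differs from $t$ only in its $j$-th coordinate, then $-x_j(s)<r_j\le-x_j(t)$.
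\item[$(iii)$] Let $E=\Z^d$, $v\in\N^d$ and $\Gamma=\bigcup_{m\ge0}[-(m+1)v,-mv]$. If $r+x\gg0$ on $p+\Gamma$, then every solution $t$ satisfies $t\ge p$. In particular, $T_r$ exists for all $r$ if each coordinate of $x$ tends to $+\infty$ at infinity in $\Gamma$, and to $-\infty$ along $(mv)_{m\ge0}$.
\end{itemize}
\end{lemma}

\begin{proof}
For each $j$, the $j$-th coordinate of $s\wedge t$ is $s_j$ or $t_j$. So \eqref{coop} gives $x_j(s\wedge t)\le\max(x_j(s),x_j(t))$, and $(i)$ follows. In $(ii)$, the point $s$ is not a solution, although $r_i+x_i(s)\le r_i+x_i(t)\le0$ for $i\ne j$. Hence $r_j+x_j(s)>0$.

For $(iii)$, let $t$ be a solution with $t\not\ge p$, and let $m\ge0$ be the least integer such that $p-(m+1)v\le t$. Then $t_j<p_j-mv_j$ for some $j$. The point $s=t\wedge(p-mv)$ lies in $p+\Gamma$ and satisfies $s\le t$ and $s_j=t_j$. Therefore $r_j+x_j(s)\le r_j+x_j(t)\le0$, a contradiction. For the last assertion, take $p=-mv$ with $m$ large, and apply $(i)$.
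\end{proof}

By $(i)$, the cells are Borel sets. When $E=\Z^d$, set
\[V(x)=\vol C(0,x)\qquad\text{and}\qquad\check x(t)=-x(-t).\]
The field $\check x$ is cooperative, and $(i)$ gives
\begin{equation}\label{cells}
C(t,x)=C(0,\theta_tx)-x(t),\qquad C(0,x)=-S(\check x).
\end{equation}
It also shows that for two cooperative fields $x$ and $y$,
\begin{equation}\label{monotone}
V(x)\le V(y)\quad\text{if $x(t)\le y(t)$ for all $t\le0$.}
\end{equation}

\subsection{Periodic fields}
We use the following facts on a Metzler matrix $M$; see Chapter 6 of \cite{bp}. The largest real part $s(M)$ of its eigenvalues is itself an eigenvalue. We have $s(M)<0$ if and only if $vM\ll0$ for some $v\gg0$, which may be taken in $\N^d$, and in this case $\det(-M)>0$. Three consequences follow. The function $\Delta$ is continuous. We have $\Delta(M)=\det(-M)$ whenever $\one M\le0$. Finally,
\begin{equation}\label{unstable}
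\Delta(M-c\,\Id)=\det(c\,\Id-M)\longrightarrow0\qquad\text{as $c\downarrow s(M)$.}
\end{equation}

Let $n\in\N^d$. A cooperative field $x$ on $\Z^d$ is \emph{$n$-periodic with matrix $k$} if
\[x(t+n_ie_i)=x(t)+k_i\qquad\text{for all $t$ and $i$.}\]
Then $k$ is a Metzler matrix and $x(n)=\one k$. We denote by $x^+$ the restriction of $x$ to $\Z_+^d$.

\begin{lemma}[Cyclic Lemma]\label{cyclic}
Let $x$ be $n$-periodic with matrix $k$, and let $Q=[0,n-\one]$.
\begin{itemize}
\item[$(i)$] We have $\sum_{q\in Q}V(\theta_qx)=\Delta(k)$.
\item[$(ii)$] If $x(n)\le0$, then $\sum_{q\in Q}\vol C\big(n,(\theta_qx)^+\big)=\det(-k)$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ Suppose first that $s(k)<0$. For $a\in\Z^d$, write $a\circ n=(a_in_i)_{i\in[d]}$, so that $x(t+a\circ n)=x(t)+ak$. Choose $a\in\N^d$ with $ak\ll0$. Lemma \ref{basic} $(iii)$, with $v=a\circ n$, shows that $T_r$ exists for all $r$. Periodicity gives
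\[T_{r+ak}=T_r-a\circ n,\qquad r\in\R^d,\ a\in\Z^d.\]
So for each $r$ there is exactly one $a\in\Z^d$ such that $T_{r+ak}\in Q$. In other words, the disjoint union $\bigcup_{q\in Q}C(q,x)$ is a fundamental domain of the lattice $\Z^dk$. Its volume is $\det(-k)$, and we conclude by \eqref{cells}.

If $s(k)\ge0$, take $c>s(k)$ and $y(t)=x(t)-c\,(t_i/n_i)_{i\in[d]}$. This field is $n$-periodic with matrix $k-c\,\Id$. By \eqref{monotone} and the first case, $\sum_{q\in Q}V(\theta_qx)\le\det(c\,\Id-k)$. It remains to apply \eqref{unstable}.

$(ii)$ We claim that $C(n,x^+)=C(n,x)$. The inclusion $\supset$ is clear. Let $r\in C(n,x^+)$ and suppose that $(r,x)$ has a solution $s<n$ in $\Z^d$. Then $s\not\ge0$. Let $m\ge1$ be the least integer with $s+mn\ge0$. The point $s+mn$ is a solution, because $x(s+mn)=x(s)+mx(n)\le x(s)$. By the choice of $m$, we have $s_i+mn_i<n_i$ for some $i$. Thus $(s+mn)\wedge n$ is a solution in $\Z_+^d$ which is smaller than $n$. This contradiction proves the claim.

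The claim applies to each $\theta_qx$, and $\theta_n\theta_qx=\theta_qx$. Hence the term of index $q$ in $(ii)$ equals $V(\theta_qx)$. Since $\one k\le0$, we have $\Delta(k)=\det(-k)$, and $(i)$ completes the proof.
\end{proof}

\section{Random fields and branching processes}\label{random}

In this section and the next one, $T_r$ is the smallest solution among nonnegative times.

\begin{thm}[Cyclic Multivariate Ballot Theorem]\label{kemperman}
Let $Y$ be a random $n$-periodic cooperative field with matrix $\mathbb Y$, such that $\theta_qY$ has the law of $Y$ for all $q$. Let $f\ge0$ be a measurable function which vanishes outside $\{k:\one k\le0\}$. Then
\[\int_{\R^d}\e\big[f(\mathbb Y);\,T_r=n\big]\,dr=\frac{\e\big[\det(-\mathbb Y)f(\mathbb Y)\big]}{n_1\cdots n_d}.\]
If $Y$ is integer valued, the integral may be replaced by the sum over $r\in\Z^d$.
\end{thm}

\begin{proof}
The left hand side is $\e[f(\mathbb Y)\vol C(n,Y^+)]$. Neither this expectation nor $\mathbb Y$ changes when $Y$ is replaced by $\theta_qY$. Average over $q\in Q$ and apply Lemma \ref{cyclic} $(ii)$. For the last assertion, note that $T_r=T_{\lceil r\rceil}$ when $Y$ is integer valued.
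\end{proof}

Consider an \emph{additive} field $X(t)=\sum_iX^{(i)}(t_i)$ on $\Z_+^d$, where $X^{(i)}=(X^{i,1},\dots,X^{i,d})$ starts at $0$ and $X^{i,j}$ is nondecreasing for $i\ne j$. Set
\[\X_t=(X^{i,j}(t_i))_{i,j\in[d]}.\]
Repeating periodically the first $n_i$ steps of each $X^{(i)}$ gives an $n$-periodic field with matrix $\X_n$, which agrees with $X$ on $[0,n]$. Its shifts are the cyclical permutations of these steps. So Theorem \ref{kemperman} applies to $X$ when the law of these steps is invariant under such permutations, and in particular when the $X^{(i)}$ are independent random walks. In the integer valued skip free case, Lemma \ref{basic} $(ii)$ shows that only $r=-X(n)$ contributes to the sum, and we recover Theorem 3.4 of \cite{cl}.

We now return to reproduction in groups. Number the groups of type $i$ in their order of formation, and let $\zeta^{(i)}_m$ be the progeny of the $m$-th one. We construct the process from independent variables $\zeta^{(i)}_m$, $i\in[d]$, $m\ge1$, with respective laws $\nu_i$. Let $X$ be the additive field built from the walks
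\[X^{(i)}(m)=\sum_{p=1}^m\big(\zeta^{(i)}_p-\ell_ie_i\big).\]
The next lemma is an instance of the least action principle for abelian networks \cite{bl}.

\begin{lemma}\label{action}
For the process started from $r\in\Z_+^d$, the vector $O$ is finite if and only if $r+X(t)\le\ell-\one$ for some $t\in\Z_+^d$. In this case $O=T_{r-\ell+\one}$, $R=r+X(O)$, and $A_{ij}=X^{i,j}(O_i)$ for $i\ne j$.
\end{lemma}

\begin{proof}
Let $t^p$ count the groups formed before generation $p$, so that $t^0=0$. The population at generation $p$ is $Z^p=r+X(t^p)$, and $t^{p+1}_j=t^p_j+\lfloor Z^p_j/\ell_j\rfloor$. If $O=\lim t^p$ is finite, then $R=r+X(O)\le\ell-\one$. Conversely, suppose that $r+X(t)\le\ell-\one$ and that $t^p\le t$. Since progenies are nonnegative,
\[\ell_j-1\ge r_j+X_j(t)\ge Z^p_j-\ell_j(t_j-t^p_j).\]
This gives $t_j-t_j^p\ge\lfloor Z^p_j/\ell_j\rfloor$, that is, $t^{p+1}\le t$. By induction, $O\le t$.
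\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
\emph{Part} 1. Let $(n,k)\in\mathcal A_a$. Suppose that the process starts from $a+u$ and that $O=n$, $A=k$ and $R=u$. Then $X(n)=-a$, and hence $\X_n=k$. By Lemma \ref{action}, the sum to be computed is therefore
\begin{equation}\label{sum}
\sum_{u\in B}\p\big(T_{a+u-\ell+\one}=n,\ \X_n=k\big).
\end{equation}
Moreover, $\p(\X_n=k)=\prod_i\nu_i^{*n_i}(k_i+\ell_in_ie_i)$.

Assume first that $I=[d]$. The steps of $X^{j,j}$ are at least $-\ell_j$. So if $\X_n=k$ and $T_r=n$, Lemma \ref{basic} $(ii)$ with $s=n-e_j$ gives $a_j-\ell_j<r_j\le a_j$. Thus the levels in \eqref{sum} are the only integer levels which can contribute. By Theorem \ref{kemperman}, the sum equals $\det(-k)\,\p(\X_n=k)/(n_1\cdots n_d)$, which is $b_a(n,k)$.

For a general $I$, both sides vanish unless $\p(\X_n=k)>0$, which we now assume. Let $j\notin I$. Then $k_j=0$. The $j$-th column of $k$ is therefore nonnegative, and its sum is $-a_j$. So this column is zero and $a_j=0$. On the event $\{\X_n=k\}$, the coordinate $X_j$ vanishes on $[0,n]$. Hence the $j$-th inequality of the system holds on $[0,n]$ for each of the $\ell_j$ values of $u_j$. It follows that \eqref{sum} is $\prod_{j\notin I}\ell_j$ times the same sum for the field $(X_j)_{j\in I}$ indexed by $\Z_+^I$, still on the event $\{\X_n=k\}$. Conditioning on this event preserves cyclical exchangeability. The first case thus applies under the conditional law and gives the factor $\det K/\prod_{i\in I}n_i$. When $I$ is empty, each term of \eqref{sum} equals $1$. This proves part 1, which can be written
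\begin{equation}\label{trace}
\beta_a=\sum_{u\in B}g_{a+u}(u).
\end{equation}

\emph{Part} 2. We first show that for $r,a\in\Z_+^d$ and $u'\in B$,
\begin{equation}\label{semigroup}
g_{r+a}(u')=\sum_{u\in B}g_r(u)\,g_{u+a}(u').
\end{equation}
Run the processes started from $r$ and from $r+a$ with the same field $X$. By Lemma \ref{action}, if the second one stops, then so does the first one, at a time which is not larger. Consider the event that the first one stops with $O=n$, $A=k$ and $R=u$. It depends only on the first $n_i$ steps of each walk $X^{(i)}$. So it is independent of $\theta_nX$, which has the law of $X$. On this event, for $s\ge0$,
\[r+a+X(n+s)=u+a+\theta_nX(s).\]
Hence the second process stops at time $n+O'$, where $O'$ corresponds to the process started from $u+a$ and driven by $\theta_nX$. The residual populations of these two processes agree, and the numbers of children add up. This proves \eqref{semigroup}.

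From \eqref{trace} and \eqref{semigroup} we get, for $u'\in B$,
\[\beta_{r+u'}=\sum_{u''\in B}g_{r+u'+u''}(u'')=\sum_{u\in B}g_r(u)\sum_{u''\in B}g_{u+u'+u''}(u'')=\sum_{u\in B}g_r(u)\,\beta_{u+u'}.\]
So $\det H_{r,u}=g_r(u)\det H$. Since formal power series form an integral domain, it only remains to check that $\det H\ne0$.

Give the monomial $z^nw^k$ the weight $\sum_i\ell_in_i$. If $b_a(n,k)\ne0$, the vectors $k_i+\ell_in_ie_i$ are nonnegative, and the sum of all their coordinates is $\sum_i\ell_in_i-|a|$. So every monomial of $\beta_a$ has weight at least $|a|$, with equality only if all these vectors vanish. The part of weight $|a|$ of $\beta_a$ is therefore
\[\prod_{i=1}^d\ell_i\,\big(\nu_i(0)z_i\big)^{a_i/\ell_i}\]
if $\ell_i$ divides $a_i$ for all $i$, and it is zero otherwise. For each $u\in B$, exactly one $u'\in B$ makes $a=u+u'$ satisfy this divisibility condition. The corresponding monomial is nonzero by our assumption, since $a_i=0$ when $\ell_i=1$. The part of weight $2\sum_{u\in B}|u|$ of $\det H$ is thus the determinant of a matrix with exactly one nonzero entry in each row and each column. Hence $\det H\ne0$.
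\end{proof}

\begin{remark}\label{degenerate}
Each coefficient of $g_r(u)$ is a polynomial in finitely many of the numbers $\nu_i(\cdot)$. So for arbitrary laws, it is obtained by applying part 2 to $(1-\varepsilon)\nu_i+\varepsilon\delta_0$ and letting $\varepsilon\to0$. This covers the first passage at any level $r\in\Z^d$ of all integer valued additive fields built from independent walks with steps bounded below. Indeed, it suffices to take $\ell$ large and to let $\nu_i$ be the law of $X^{(i)}(1)+\ell_ie_i$. Steps which are unbounded below are reached by truncation and a further limit.

The series $\beta_a$ alone do not always determine the law. Take $\ell=(2,2)$ and suppose that each group has exactly two children. Then $\beta_0=4$ and $\beta_a=0$ for $a\ne0$, whereas $\p_{(2,0)}(O=e_1)=\nu_1(1,1)$ is arbitrary.

Another linear system is available for all laws. For $a\in\Z^d$, let $U_a=\sum_nz^n\,\e[w^{\X_n};X(n)=-a]$. If $r+X(n)=u'\in B$, then $O\le n$. Splitting at $O$ as above gives $U_{r-u'}=\sum_{u\in B}g_r(u)U_{u-u'}$, and the matrix $(U_{u-u'})$ is invertible because its constant term is the identity. For $\ell=\one$, this yields the ratio $U_r/U_0$ of Good's formula \cite{go} instead of the explicit coefficients of Theorem \ref{CL}.
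\end{remark}

\section{Fields in continuous time}\label{cont}

\subsection{Additive L\'evy fields}
Let $X^{(1)},\dots,X^{(d)}$ be independent $\R^d$-valued L\'evy processes such that $X^{i,j}$ is nondecreasing for $i\ne j$. Nothing is assumed on the processes $X^{j,j}$. Define $X(t)$ and $\X_t$ as before, now for $t\in\R_+^d$. The set of solutions of $r+X(t)\le0$ is closed under $\wedge$. By right continuity, it is also closed under decreasing limits. So it has a smallest element $T_r$ unless it is empty, in which case we set $T_r=(\infty,\dots,\infty)$. Let $\mathcal K$ be the set of Metzler matrices $k$ with $\one k\ll0$.

\begin{thm}\label{levy}
As measures on $(0,\infty)^d\times\mathcal K$,
\[\int_{\R^d}\p\big(T_r\in dt,\ \X_{T_r}\in dk\big)\,dr=\frac{\det(-k)}{t_1\cdots t_d}\,\p(\X_t\in dk)\,dt.\]
\end{thm}

\noindent If there are no negative jumps and $T_r\in(0,\infty)^d$, then $X(T_r)=-r$, since otherwise one coordinate of $T_r$ could be decreased. The level is then a function of $k$, and Theorem \ref{levy} reduces to the formula of Chaumont and Marolleau \cite{cm} for positive levels. For related identities in dimension one, see \cite{ac,cma}.

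\begin{proof}
Let $f\ge0$ be continuous with compact support in $(0,\infty)^d\times\mathcal K$, and extend it by $0$. For $h=2^{-p}$, let $T^h_r$ be the smallest solution in $h\Z_+^d$. Apply Theorem \ref{kemperman} to the sampled walks and sum over $n$. This gives
\begin{equation}\label{riemann}
\int_{\R^d}\e f\big(T^h_r,\X_{T^h_r}\big)\,dr=h^d\sum_{n\in\N^d}\varphi(hn),\qquad\varphi(t)=\frac{\e[\det(-\X_t)f(t,\X_t)]}{t_1\cdots t_d}.
\end{equation}
The function $\varphi$ has compact support, and it is continuous by stochastic continuity. So the right hand side tends to $\int\varphi(t)\,dt$ as $h\to0$.

The times $T^h_r$ decrease to a limit $T^*_r\ge T_r$, which is jointly measurable in $(\omega,r)$ and nondecreasing in $r$. Let $\varepsilon>0$. If $T_{r+\varepsilon\one}$ is finite, rounding it up to the grid gives a solution at level $r$ for small $h$, by right continuity. Hence $T^*_r\le T_{r+\varepsilon\one}$, and therefore
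\[T^*_{r-\varepsilon\one}\le T_r\le T^*_r.\]
On each line parallel to $\one$, the monotone map $r\mapsto T^*_r$ has countably many discontinuities. By Fubini's theorem, $T_r=T^*_r$ for almost every $(\omega,r)$. For such $(\omega,r)$, right continuity gives $f(T^h_r,\X_{T^h_r})\to f(T_r,\X_{T_r})$.

Finally, suppose that $T^h_r=t\gg0$ and $\X_t=k$. Lemma \ref{basic} $(ii)$, with $s_j=0$, gives
\[-\sum_{i\ne j}k_{ij}<r_j\le-\sum_ik_{ij}.\]
So the integrand on the left of \eqref{riemann} vanishes outside a bounded set of levels which does not depend on $h$. We conclude by dominated convergence.
\end{proof}

\subsection{Stationary random measures}
Let $\xi^{ij}$, $i,j\in[d]$, be random measures on $\R$ with $\e\,\xi^{ij}(0,1]<\infty$, defined on a complete probability space. Assume that for every $q\in\R^d$, the family $(\xi^{ij}(q_i+\cdot))_{i,j}$ has the law of $(\xi^{ij})_{i,j}$. Let $\mathcal J$ be the $\sigma$-field of events which are invariant under these shifts. The matrices
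\[M_0=\lim_{\eta\downarrow0}\Big(\frac{\xi^{ij}(0,\eta]}\eta\Big)_{i,j},\qquad M_\infty=\lim_{\eta\to\infty}\Big(\frac{\xi^{ij}(0,\eta]}\eta\Big)_{i,j}\]
exist a.s. For $M_0$, this follows from Lebesgue's differentiation theorem, stationarity and Fubini's theorem. For $M_\infty$, it follows from the ergodic theorem. Set $\Xi_j(t)=\sum_i\xi^{ij}(0,t_i]$, with $\xi^{ij}(0,\eta]=-\xi^{ij}(\eta,0]$ for $\eta<0$, and consider the event
\[\mathcal E=\{\text{no $t\in\R_+^d\setminus\{0\}$ satisfies $\Xi(t)\ge t$}\}.\]

\begin{thm}\label{takacs}
Almost surely,
\[\e\big[\Delta(M_0-\Id)\,1_{\mathcal E}\,|\,\mathcal J\big]=\Delta(M_\infty-\Id).\]
Consequently $\p(\mathcal E\,|\,\mathcal J)\ge\Delta(M_\infty-\Id)$, with equality if the measures $\xi^{ij}$ are a.s.~singular.
\end{thm}

\noindent Here $\Delta(M_\infty-\Id)$ is $\det(\Id-M_\infty)$ if the spectral radius of $M_\infty$ is less than $1$, and $0$ otherwise. For $d=1$, the singular case is the ballot theorem of \cite{ta,ka}.

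\begin{proof}
Conditioning on an event of $\mathcal J$ preserves the assumptions, so it is enough to compare expectations. For $c>0$ and $h=2^{-p}$, define the cooperative fields
\[Y^{c,h}(s)=\frac ch\,\Xi(hs)-s,\qquad Y^c(s)=s(cM_0-\Id),\qquad s\in\Z^d.\]
As $h\to0$, we have $Y^{c,h}(s)\to Y^c(s)$ for every $s\ge0$. Testing the definition of $S$ at $s=e_j$ shows that $S(Y^{c,h})$ and $S(Y^c)$ are contained in $[0,1)^d$. Theorem \ref{ballot}, and Lemma \ref{cyclic} $(i)$ with $n=\one$, give respectively
\begin{equation}\label{two}
\e\vol S(Y^{c,h})=\e\,\Delta(cM_\infty-\Id),\qquad\vol S(Y^c)=\Delta(cM_0-\Id).
\end{equation}
In particular, $0\le\Delta(M-\Id)\le1$ for every nonnegative matrix $M$. Since $M_0=0$ for singular measures, the last assertion of the theorem follows from the first one.

Let $c>1$. If $\mathcal E$ fails, take $t>0$ with $\Xi(t)\ge t$ and set $s=\lceil t/h\rceil$. For small $h$ we have $c\,\Xi(hs)\ge ct\ge hs$, so that $S(Y^{c,h})$ is empty. Next, for almost every $u\in[0,1)^d\setminus S(Y^c)$ there is $s>0$ with $u+Y^c(s)\gg0$, because the exceptional $u$ lie in countably many hyperplanes. Such a point $u$ is outside $S(Y^{c,h})$ for small $h$. Thus $\limsup_h\vol S(Y^{c,h})\le1_{\mathcal E}\vol S(Y^c)$. By \eqref{two} and Fatou's lemma,
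\begin{equation}\label{upper}
\e\,\Delta(cM_\infty-\Id)\le\e\big[\Delta(cM_0-\Id)1_{\mathcal E}\big],\qquad c>1.
\end{equation}

Now let $c<1$, assume that $\mathcal E$ holds, and let $u\in S(Y^c)$. We claim that $u\in S(Y^{c,h})$ for small $h$. Otherwise, along a sequence $h\to0$ there are points $s=s(h)>0$ with
\[hu+c\,\Xi(hs)\ge hs.\]
If $s$ is constant along a subsequence, we get $u+Y^c(s)\ge0$, which is impossible. So we may assume that $|s|\to\infty$, $s/|s|\to\sigma$ and $h|s|\to\lambda\in[0,\infty]$.

If $0<\lambda<\infty$, then $\Xi(\lambda\sigma)\ge\lambda\sigma$, since $\Xi$ is nondecreasing and right continuous. This contradicts $\mathcal E$. If $\lambda$ is $0$ or $\infty$, dividing by $h|s|$ gives $c\,\sigma M_\lambda\ge\sigma$. Then $(\sigma M_\lambda)_j>\sigma_j$ whenever $\sigma_j>0$. Since $\Xi(\eta\sigma)/\eta\to\sigma M_\lambda$ as $\eta\to\lambda$, we have $\Xi(\eta\sigma)\ge\eta\sigma$ for some $\eta\in(0,\infty)$. This again contradicts $\mathcal E$, and the claim is proved.

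By Fatou's lemma, the reverse of inequality \eqref{upper} holds for $c<1$. We let $c\to1$ in both inequalities, using the continuity of $\Delta$ and bounded convergence.
\end{proof}

\section{Proof of Theorem \ref{ballot}}\label{proof}

In this section, solutions are again taken in $\Z^d$. We use Birkhoff's theorem and the mean ergodic theorem for actions of $\Z^d$. The latter states that for an ergodic measure preserving action, the averages of an integrable function over $\{1,\dots,N\}^d$ converge in $L^1$ to its mean; see Chapter 6 of \cite{kr}.

The second formula of the theorem follows from the first one. Indeed, under its assumptions, testing at $t=e_j$ gives $S(X)\subset[0,1)^d$. For $u$ in this cube, $u+X(t)\ge0$ is equivalent to $X(t)\ge0$. So $S(X)$ is the whole cube on the event considered, and it is empty otherwise.

By the ergodic decomposition, we may assume that $X$ is ergodic. Then $M$ is a deterministic Metzler matrix, and $\e X(t)=tM$ by stationarity. The field $\check X$ satisfies the same assumptions with the same matrix. In view of \eqref{cells}, it is therefore enough to prove that
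\begin{equation}\label{goal}
\e V(X)=\Delta(M).
\end{equation}

\medskip\noindent{\bf Step 1: the law of large numbers for $X$.}
Let $v\in\Z^d$. By Birkhoff's theorem, $X(Nv)/N$ converges a.s.~and in $L^1$. For $q\in\Z^d$, the difference
\[\theta_qX(Nv)-X(Nv)=\theta_{Nv}X(q)-X(q)\]
is bounded in $L^1$. So the limit is a.s.~invariant under all shifts, and it is equal to its mean:
\begin{equation}\label{birkhoff}
X(Nv)/N\longrightarrow vM\qquad\text{a.s.~and in $L^1$.}
\end{equation}
Moreover, $X(t)$ is a sum of $d$ increments which have the laws of $X(t_ie_i)$, $i\in[d]$. Applying \eqref{birkhoff} to $v=\pm e_i$, we get
\begin{equation}\label{L1}
\e|X(t)-tM|=o(|t|)\qquad\text{as $|t|\to\infty$.}
\end{equation}
This estimate is not uniform over large boxes. In the next two steps, cooperativity makes up for the lack of uniformity.

\medskip\noindent{\bf Step 2: the law of large numbers for $T_r$.}
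Assume that $s(M)<0$. Choose $v\in\N^d$ with $vM\ll0$, and let $\Gamma$ be as in Lemma \ref{basic} $(iii)$. The variables $\max_{s\in[-v,0]}|\theta_{-mv}X(s)|$, $m\ge0$, are identically distributed and integrable, so they are a.s.~$o(m)$. Together with \eqref{birkhoff}, this shows that each coordinate of $X$ tends to $+\infty$ at infinity in $\Gamma$, and to $-\infty$ along $(mv)_{m\ge0}$. Hence a.s., $T_r$ exists for all $r$ and
\[W(X)=\max_{j\in[d]}\,\sup_{s\in\Gamma}\big(-X_j(s)\big)<\infty.\]

Fix $\rho\in\R^d$ and $\varepsilon>0$, and set
\[\tau=-\rho M^{-1},\qquad p_N=\lfloor N(\tau-\varepsilon v)\rfloor,\qquad q_N=\lfloor N(\tau+\varepsilon v)\rfloor.\]
By \eqref{L1}, we have in probability
\[\rho+X(q_N)/N\longrightarrow\varepsilon vM\ll0,\qquad\rho+X(p_N)/N\longrightarrow-\varepsilon vM\gg0.\]
On $p_N+\Gamma$ we have $X\ge X(p_N)-W(\theta_{p_N}X)\one$, and the law of $W(\theta_{p_N}X)$ does not depend on $N$. So with probability tending to $1$, the point $q_N$ is a solution of $(N\rho,X)$, and $N\rho+X\gg0$ on $p_N+\Gamma$. On this event, Lemma \ref{basic} $(iii)$ gives $p_N\le T_{N\rho}\le q_N$. Since $\varepsilon$ is arbitrary,
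\begin{equation}\label{lln}
T_{N\rho}/N\longrightarrow-\rho M^{-1}\qquad\text{in probability.}
\end{equation}

\medskip\noindent{\bf Step 3: the volume of the cells.}
We still assume that $s(M)<0$. Let $Q_N=\{1,\dots,N\}^d$ and $G_N=\{\rho\in\R^d:T_{N\rho}\in Q_N\}$. The cells are disjoint, so \eqref{cells} gives
\begin{equation}\label{average}
\vol G_N=N^{-d}\sum_{t\in Q_N}V(\theta_tX).
\end{equation}
The parallelepiped $\Pi=\{-\tau M:\tau\in[0,1]^d\}$ has volume $\det(-M)$. By \eqref{lln}, we have $1_{G_N}(\rho)\to1_\Pi(\rho)$ in probability for every $\rho\notin\partial\Pi$. By Fubini's theorem and bounded convergence,
\begin{equation}\label{local}
\vol\big(G_N\cap[-L,L]^d\big)\longrightarrow\det(-M)\qquad\text{in $L^1$,}
\end{equation}
for every $L$ such that $\Pi\subset[-L,L]^d$.

We next show that $G_N$ stays bounded. Let $D_N$ be the maximum of $|X_j(s)|$ over $j\in[d]$ and $s\in[0,N\one]$. Lemma \ref{basic} $(ii)$, with $s=t-e_j$, shows that $G_N\subset[-D_N/N,D_N/N]^d$. By \eqref{coop}, for $s\in[0,N\one]$,
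\[X_j(s_je_j)\le X_j(s)\le X_j\big(N(\one-e_j)+s_je_j\big).\]
As $s$ varies, the two outer points stay on two fixed lattice paths from the origin, each of length at most $dN$. So $D_N$ is at most the sum of the absolute increments of $X$ along $2d$ such paths. Hence $\e D_N\le CN$ for some constant $C$, and $\p(G_N\not\subset[-L,L]^d)\le C/L$. Together with \eqref{local}, this proves that $\vol G_N\to\det(-M)$ in probability.

Now apply the mean ergodic theorem to $V\wedge c$, where $c>0$. From \eqref{average} we obtain $\e[V(X)\wedge c]\le\det(-M)$. Thus $V(X)$ is integrable. Applying the same theorem to $V$ itself gives \eqref{goal}.

\medskip\noindent{\bf Step 4: the case $s(M)\ge0$.}
For $c>s(M)$, the field $X^c(t)=X(t)-ct$ satisfies the assumptions, with matrix $M-c\,\Id$. By \eqref{monotone} and Step 3,
\[\e V(X)\le\e V(X^c)=\det(c\,\Id-M).\]
By \eqref{unstable}, $\e V(X)=0$. This completes the proof.\qed

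\begin{remark}\label{sharp}
The theorem fails without \eqref{coop}. For $X(t)=(-t_1,-t_1-t_2)$ we have $\det(-M)=1$, whereas $S(X)$ contains $\R_+\times[0,1)$.

It also fails if the law of $X$ is only assumed to be invariant under $\theta_\one$. Let $(N_m)_{m\in\Z}$ be a walk with $N_0=0$ and independent Bernoulli steps of parameter $p\in(0,1)$, and set $X(t)=(N_{t_2}-t_1,\,N_{t_1}-t_2)$. The event in the second formula of Theorem \ref{ballot} is then $\{N_1=0\}$. Its probability is $1-p$, whereas $\det(-M)=1-p^2$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{ac} \textsc{L.~Alili and L.~Chaumont}: A new fluctuation identity for L\'evy processes and some applications. \emph{Bernoulli} \textbf{7}, 557--569, (2001).
\bibitem{an} \textsc{O.~Angtuncio Hern\'andez}: Fast simulation of size-constrained multitype Bienaym\'e--Galton--Watson forests and applications. Preprint, arXiv:2003.03036.
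\bibitem{bs} \textsc{A.~Bacher and G.~Schaeffer}: Multivariate Lagrange inversion formula and the cycle lemma. In \emph{The Seventh European Conference on Combinatorics, Graph Theory and Applications}, (2013).
\bibitem{bp} \textsc{A.~Berman and R.J.~Plemmons}: \emph{Nonnegative matrices in the mathematical sciences}. SIAM, Philadelphia, 1994.
\bibitem{bm} \textsc{O.~Bernardi and A.H.~Morales}: Counting trees using symmetries. \emph{J. Combin. Theory Ser. A} \textbf{123}, 104--122, (2014).
\bibitem{bl} \textsc{B.~Bond and L.~Levine}: Abelian networks III. The critical group. \emph{J. Algebraic Combin.} \textbf{43}, 635--663, (2016).
\bibitem{ch} \textsc{L.~Chaumont}: Breadth first search coding of multitype forests with application to Lamperti representation. In \emph{S\'eminaire de Probabilit\'es XLVII}, Lecture Notes in Math. 2137, Springer, (2015).
\bibitem{cl} \textsc{L.~Chaumont and R.~Liu}: Coding multitype forests: application to the law of the total population of branching forests. \emph{Trans. Amer. Math. Soc.} \textbf{368}, 2723--2747, (2016).
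\bibitem{cma} \textsc{L.~Chaumont and J.~Ma{\l}ecki}: Short proofs in extrema of spectrally one sided L\'evy processes. \emph{Electron. Commun. Probab.} \textbf{23}, no.~55, (2018).
\bibitem{cm} \textsc{L.~Chaumont and M.~Marolleau}: Fluctuation theory for spectrally positive additive L\'evy fields. \emph{Electron. J. Probab.} \textbf{25}, (2020), arXiv:1912.10474.
\bibitem{dh} \textsc{D.~Dhar}: Self-organized critical state of sandpile automaton models. \emph{Phys. Rev. Lett.} \textbf{64}, 1613--1616, (1990).
\bibitem{dw} \textsc{M.~Dwass}: The total progeny in a branching process and a related random walk. \emph{J. Appl. Probab.} \textbf{6}, 682--686, (1969).
\bibitem{ga} \textsc{A.~Gabrielov}: Abelian avalanches and Tutte polynomials. \emph{Physica A} \textbf{195}, 253--274, (1993).
\bibitem{go} \textsc{I.J.~Good}: Generalizations to several variables of Lagrange's expansion, with applications to stochastic processes. \emph{Proc. Cambridge Philos. Soc.} \textbf{56}, 367--380, (1960).
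\bibitem{gk} \textsc{J.~Guzm\'an and C.~Klivans}: Chip-firing and energy minimization on M-matrices. \emph{J. Combin. Theory Ser. A} \textbf{132}, 14--31, (2015).
\bibitem{ka} \textsc{O.~Kallenberg}: Ballot theorems and sojourn laws for stationary processes. \emph{Ann. Probab.} \textbf{27}, 2011--2019, (1999).
\bibitem{kr} \textsc{U.~Krengel}: \emph{Ergodic theorems}. De Gruyter, Berlin, 1985.
\bibitem{ma} \textsc{S.S.~Manna}: Two-state model of self-organized criticality. \emph{J. Phys. A} \textbf{24}, L363--L369, (1991).
\bibitem{ot} \textsc{R.~Otter}: The multiplicative process. \emph{Ann. Math. Statistics} \textbf{20}, 206--224, (1949).
\bibitem{sp} \textsc{F.~Spitzer}: A combinatorial lemma and its application to probability theory. \emph{Trans. Amer. Math. Soc.} \textbf{82}, 323--339, (1956).
\bibitem{ta} \textsc{L.~Tak\'acs}: \emph{Combinatorial methods in the theory of stochastic processes}. Wiley, New York, 1967.
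\end{thebibliography}

\end{document}
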